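\documentclass[aps,prl,reprint,amsmath,amssymb,floatfix]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{The disc random packing problem:\\
a sharp density bound and jammed packings that attain it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The highest packing fraction of disordered equal discs has been put at $0.852525$, by capping the fractions of triangular and quadrilateral cells in the contact network and averaging over cell shapes.
The averaging is an assumption, and the existence of the optimal packing was left open.
Here the same optimisation problem is solved rigorously, with nothing assumed about the shapes.
The solution combines a sharp inequality between density and coordination with an explicit family of exponentially many collectively jammed, rattler-free packings.
It shows that: (i) when cells are formed by true contacts, the supremum is $\pi/\sqrt{12}=0.906899...$, even if no cluster of like cells may exceed four;
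(ii) when they are formed by all pairs closer than $d$ diameters, $1<d\leq\sqrt2$, the criterion does limit the density, and the optimum is found exactly if only triangles are capped and to within $0.003$ if both caps apply;
(iii) the earlier value corresponds to $d\approx1.186$, while at $d=\sqrt2$ the optimum lies between $0.8258$ and $0.8282$.
\end{abstract}

\maketitle

The densest arrangement of equal discs is the hexagonal lattice, whose packing fraction (PF) is $\pi/\sqrt{12}$~\cite{FT}. Its disordered counterpart, $\phi_{RCP}$, is much harder to pin down. Density can be traded for order~\cite{TTD}, so the question has an answer only after a disorder criterion has been fixed. Recent statistical models give about $0.886$~\cite{Za} and $0.853$~\cite{Br}.

A criterion that is independent of the packing protocol was introduced by Blumenfeld~\cite{Bl21}. The contact network divides the plane into polygonal cells. A cell with $k$ sides is a $k$-cell, and the fractions $Q_k$ of such cells form the cell order distribution (COD). If the orders of adjacent cells are independent, the fraction of cells that have order $k$ and at least two neighbours of that order is
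\beq
R_{kk}=Q_k\left[1-(1-Q_k)^k-kQ_k(1-Q_k)^{k-1}\right] .
\label{Rkk}
\eeq
A packing is deemed disordered if $R_{kk}\leq1/k$ for $k=3,4$, that is, if
\beq
Q_3\leq q_3\approx0.562236 , \qquad Q_4\leq q_4\approx0.431816 .
\label{crit}
\eeq
At least a fraction $q_*=1-q_3-q_4\approx0.005948$ of the cells must then be larger. The highest PF under (\ref{crit}) was reported to be $0.852525$, or $0.853542$ if only $Q_3$ is capped. The method has since been used to argue that denser packings are polycrystalline~\cite{Bl22}, and it has been extended to bidisperse discs~\cite{Bl25}.

Two difficulties remain in that calculation. The first is that the cell angles were taken to be uniformly distributed, which makes the result an average over shapes and not a bound. The second is that cells with a prescribed COD need not fit together, let alone be mechanically stable. The question addressed below is therefore: `what is the supremum of the PF over all stable packings that satisfy (\ref{crit})?'.

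Here, I show that this supremum is $\pi/\sqrt{12}$. The reason is that narrow gaps can change the COD at little cost in area and without loss of stability. I then treat the natural repair of the criterion, in which nearly touching discs also count as neighbours, for every cutoff up to $\sqrt2$ diameters. The closest rigorous work I know of is by Connelly and Dickinson~\cite{CD}, who studied jammed packings of triangles and rhombi and described the flex that takes square-triangle tilings to the hexagonal lattice. The packings below use the same two families of bond directions. A qualitative version of the upper bound, that having at most five near neighbours on average keeps the density away from its maximum, appears in~\cite{DJ}.

The argument runs as follows. First, the PF of an arbitrary periodic packing is bounded in terms of its coordination number. Next, a family of packings is built layer by layer and shown to be stable, with the contact forces given in the supplemental material. The two are then combined to solve the problem, first for true contacts and then for a finite cutoff.

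Consider $N$ frictionless rigid discs of unit diameter in a periodic box of any size and shape. A packing is called stable if it is collectively jammed~\cite{TS}: with the box fixed, the discs can move only by a common translation. This excludes rattlers. By a theorem of Roth and Whiteley~\cite{RW,CD}, a packing is stable if:
(S1) it supports balanced, periodic forces that are strictly compressive at every contact; and
(S2) every periodic velocity field that preserves all contact lengths to first order is uniform.

Fix a cutoff $1<d\leq\sqrt2$ and define $\theta\in(\pi/3,\pi/2]$ and $\Delta$ by
\beq
d=2\sin\frac{\theta}{2} , \qquad \Delta=\sin\theta-\frac{\sqrt3}{2} .
\eeq
Call a pair of centres short if their distance is less than $d$, and long otherwise. Let $z$ be the mean number of short pairs to which a disc belongs. The first result is that {\it every periodic packing, stable or not, satisfies}
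\beq
\phi\leq\frac{\pi}{2\sqrt3+2(6-z)\Delta} .
\label{bound}
\eeq

To prove it, take a periodic Delaunay triangulation of the centres, which has $2N$ triangles and $3N$ edges. A short pair subtends an acute angle at every other centre, since its squared length is below $2$ and all distances are at least $1$. The closed disc that has this pair as a diameter thus contains no other centre, so the pair is a Delaunay edge. Hence there are $(3-z/2)N$ long edges. A triangle with three short sides has its largest angle in $[\pi/3,\pi/2)$, so its area is at least $\sqrt3/4$.

The other triangles may be obtuse and must be treated together. The area of any triangle is $\sum(\ell^2/4)\cot\gamma$, summed over its sides $\ell$ and their opposite angles $\gamma$. Let $\rho=1/[2\cos(\theta/2)]$ and
\beq
F_\ell=\min_{0<\gamma\leq\pi/2}\left[\frac{\ell^2}{4}\cot\gamma+\rho^2\gamma\right] , \qquad \ell=1,d .
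\eeq
The minima occur at $\sin\gamma=\ell/(2\rho)$, namely at $\gamma=(\pi-\theta)/2$ and $\gamma=\theta$. These are the angles of the triangle with sides $(1,1,d)$, which gives
\begin{align}
2F_1+F_d-\pi\rho^2&=\frac{\sin\theta}{2}=\frac{\sqrt3}{4}+\frac{\Delta}{2} , \label{F1}\\
F_d-F_1&=\frac{\sin2\theta-\sin\theta+3\theta-\pi}{4(1+\cos\theta)}\geq\frac{\Delta}{2} . \label{F2}
\end{align}
The inequality in (\ref{F2}) is equivalent to
\beq
3\theta-\pi-3\sin\theta+\sqrt3\,(1+\cos\theta)\geq0 .
\eeq
This holds because the left side vanishes at $\theta=\pi/3$ and has derivative $3-2\sqrt3\cos(\theta-\pi/6)\geq0$.

Now add $\pi\rho^2$ to the area of each triangle that has a long side, so that each of its sides contributes $(\ell^2/4)\cot\gamma+\rho^2\gamma$. A short side contributes at least $F_1$, because $\gamma$ is acute and $\ell\geq1$. A long edge is opposite two angles, with $\gamma+\gamma'\leq\pi$ by the Delaunay property, and
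\beq
\cot\gamma+\cot\gamma'=\frac{\sin(\gamma+\gamma')}{\sin\gamma\sin\gamma'}\geq2\cot\frac{\gamma+\gamma'}{2}\geq0 .
\eeq
Its two contributions therefore sum to at least $2F_d$. If $T_j$ triangles have exactly $j$ long sides, (\ref{F1}) and (\ref{F2}) show that the total area obeys
\begin{align}
S&\geq\frac{\sqrt3}{4}T_0+\sum_{j=1}^3T_j\left[(3-j)F_1+jF_d-\pi\rho^2\right] \nonumber\\
&\geq\sum_{j=0}^3T_j\left[\frac{\sqrt3}{4}+\frac{j\Delta}{2}\right]
=\frac N2\left[\sqrt3+(6-z)\Delta\right] .
\end{align}
Since $\phi=N\pi/(4S)$, this proves (\ref{bound}).

In a stable packing the contact cells are convex polygons, because no disc has all its contacts in a closed half-plane. Short pairs do not cross, so they merely subdivide these polygons. Call the pieces the cells at cutoff $d$, and let $\bar k$ be their mean order. Euler's relation, $z=2\bar k/(\bar k-2)$, turns (\ref{bound}) into
\beq
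\phi\leq\pi\left[2\sqrt3+8\Delta\,\frac{\bar k-3}{\bar k-2}\right]^{-1} ,
\label{boundk}
\eeq
which decreases with $\bar k$.

Next, we need packings. Let $\epsilon=(\theta-\pi/3)/2$. Let $u_+$, $u_-$, $v_+$ and $v_-$ be the unit vectors at polar angles $\epsilon$, $-\epsilon$, $\pi/3+\epsilon$ and $2\pi/3-\epsilon$, respectively. Then
\beq
w_+=v_+-u_+ , \qquad w_-=v_-+u_-
\eeq
are also unit vectors. A regular row is a chain of touching discs whose bonds, from left to right, repeat the pattern $u_-u_+u_+$. Starting from one such row, add layers of three kinds on top. The region between consecutive rows will be called a strip.

(A) Add a copy of the top row translated by $v_+$. Each bond sweeps a rhombus. That swept by $u_+$ is split into two $3$-cells by a contact along $w_+$. That swept by $u_-$ is a $4$-cell with angles $\theta$ and $\pi-\theta$.

(B) Add a copy translated by $v_-$. Now the rhombus swept by $u_-$ is split, along $w_-$, and that swept by $u_+$ is a $4$-cell with angles $\theta$ and $\pi-\theta$.

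(C) Make two B steps, during which every $u_-$ bond changes places, once, with the $u_+$ bond on its right. An exchange is early if it happens in the first step and late if in the second. In that step the two rhombi are replaced by a convex $6$-cell, with vertices
\beq
0,\ u_-,\ u_-+u_+,\ u_-+u_++v_-,\ u_++v_-,\ v_- .
\label{hex}
\eeq
Group the exchanges into consecutive pairs. In each pair one is early and one is late, in an order chosen freely, for instance by tossing a coin. The final row is regular and does not depend on these choices.

Take any cyclic word in A, B and C that contains an A and a B and has at most one C between successive A's. Repeat it vertically, and repeat the choices with any horizontal period. The result is a periodic tiling by convex cells with unit sides. Per three bonds of a row, the numbers of $3$-, $4$- and $6$-cells are
\beq
{\rm A}:(4,1,0) , \quad {\rm B}:(2,2,0) , \quad {\rm C}:(2,3,1) .
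\label{counts}
\eeq

To see that this is a packing, cut each $4$-cell into two triangles with sides $(1,1,d)$. From each $6$-cell cut two such triangles, at the vertices $u_-+u_+$ and $v_-$. What remains is a parallelogram with sides $1$ and $d$ and angle $\pi/3+\epsilon$. Its shorter diagonal has squared length $d^2+2-2\cos2\epsilon>d^2$ and divides it into two acute triangles. No triangle is obtuse, so this is a Delaunay triangulation. It contains the closest pair of centres, so the discs do not overlap, and it then contains every short pair. Thus {\it any two discs either touch along a cell side or have centres at least $d$ apart}. In particular, the contact cells are also the cells at cutoff $d$.

The $4$-cells have area $\sqrt3/2+\Delta$ and the $6$-cells $\sqrt3+\Delta+\sin2\epsilon$. Therefore
\beq
\phi=\pi\left[2\sqrt3+8\,\frac{(Q_4+Q_6)\Delta+Q_6\sin2\epsilon}{\bar k-2}\right]^{-1} .
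\label{PF}
\eeq
When $Q_6=0$ this is (\ref{boundk}) with equality.

All these packings are stable, for every $\theta$ and every outcome of the coin tosses. Condition (S1) is proved in the supplemental material. For (S2), note that a length-preserving velocity field gives each bond $e$ an angular velocity $\omega_e$, with $\sum\omega_ee=0$ around each cell. Hence the sides of a $3$-cell share one value of $\omega$, as do opposite sides of a $4$-cell. If one pair of opposite sides of a $6$-cell agree, so do the other two pairs, because any two of $u_-$, $u_+$ and $v_-$ are independent.

Call a column the sequence of parallel bonds obtained by following a row bond through successive strips. Within an A strip, all the $v_+$, $w_+$ and $u_+$ bonds share one value. Between successive A strips, each $u_+$ column meets at most one $6$-cell and some meet none. It follows that all bonds with subscript $+$ share a value $\omega_+$. Opposite sides of every $6$-cell then agree, so $\omega$ is constant along each $u_-$ column and on the $v_-$ bonds of each strip. A B layer ties all the $u_-$ columns to a single value $\omega_-$. Every strip of a B or C layer contains $3$-cells, so all bonds with subscript $-$ share this value. Finally, the horizontal period is fixed, which requires $2\omega_+u_++\omega_-u_-=0$. Thus $\omega_\pm=0$ and (S2) holds.

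The problem for true contacts can now be solved. Take the word $({\rm AC})^6{\rm AB}$. By (\ref{counts}), for every $60$ discs it has $42$, $27$ and $6$ cells of orders $3$, $4$ and $6$, so that
\beq
Q_3=0.56 , \quad Q_4=0.36 , \quad Q_6=0.08 , \quad z=4.5 .
\label{example}
\eeq
This satisfies (\ref{crit}), and also $R_{66}<1/6$. There is one coin toss per $20$ discs, giving $2^{N/20}$ stable packings in the same box. By (\ref{PF}), they all have
\beq
\phi=\frac{\pi}{2\sqrt3+2.2\,\Delta+0.4\sin2\epsilon} .
\eeq
This equals $0.7936$ at $\theta=90^\circ$, $0.8757$ at $65^\circ$ and $0.8937$ at $62^\circ$, and it tends to $\pi/\sqrt{12}$ as $\theta\to60^\circ$. No packing exceeds that limit. The supremum under (\ref{crit}) is therefore
\beq
\phi_{RCP}=\frac{\pi}{\sqrt{12}}=0.906899...\ .
\label{main}
\eeq

This conclusion does not exploit the independence assumed in (\ref{Rkk}). In the chosen word, A layers alternate with the others. Along a row that bounds an A layer, every $u_+$ bond has a $3$-cell on the A side only, and every $u_-$ bond has one on the other side only. Clusters of side-sharing cells of equal order are thus confined to single layers. An A layer has chains of four $3$-cells and isolated $4$-cells, and a B layer has pairs of each. A C layer has pairs of $3$-cells and isolated $6$-cells. Its $4$-cells form vertical pairs in the unexchanged columns, and each exchange attaches one further $4$-cell to an adjacent pair. {\it No cluster has more than four cells.} Counting directly, instead of using (\ref{Rkk}), gives $R_{33}=14/75$, $R_{44}=6/75$ and $R_{66}=0$, all well within the criterion.

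Now apply the criterion to the cells at cutoff $d$, so that narrow gaps no longer count as disorder. Suppose first that only hexagonal order is limited, $Q_3\leq q$, with $1/2<q<4/5$. Then $\bar k\geq4-q$ in (\ref{boundk}). Conversely, a word with $n_A$ letters A, $n_B$ letters B and no C attains (\ref{boundk}). It has $Q_3=(4n_A+2n_B)/(5n_A+4n_B)$, which takes every rational value in that range. The supremum over stable packings is therefore exactly
\beq
\phi_\triangle(d,q)=\pi\left[2\sqrt3+8\Delta\,\frac{1-q}{2-q}\right]^{-1} .
\label{exact}
\eeq

Under the full criterion (\ref{crit}), $\bar k\geq5-2q_3-q_4$, which bounds the supremum $\phi_{RCP}(d)$ from above. For a lower bound, solve (\ref{counts}) for the proportions of layers that give $(Q_3,Q_4,Q_6)=(q_3,q_4,q_*)$. The unique solution is
\beq
n_A:n_B:n_C\approx0.0455:0.1843:0.0059 .
\eeq
All three are positive and $n_C<n_A$. Every nearby rational COD on these three orders is thus realised by an allowed word, including CODs that satisfy (\ref{crit}) strictly. Using (\ref{boundk}) and (\ref{PF}), with the coefficients rounded in the safe direction,
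\begin{align}
\phi_{RCP}(d)&\leq\frac{\pi}{2\sqrt3+2.4587\,\Delta} , \label{up}\\
\phi_{RCP}(d)&\geq\frac{\pi}{2\sqrt3+2.4159\,\Delta+0.0329\sin2\epsilon} . \label{low}
\end{align}
The difference between the denominators increases with $\theta$ and is below $0.011$ at $\theta=\pi/2$. The two bounds therefore differ by less than $0.003$ at every cutoff. For example:
\begin{center}
\begin{tabular}{ccc}
\hline
$d$ & \ lower bound\ \ & \ upper bound\ \ \\
\hline
$1.05$ & $0.8892$ & $0.8895$\\
$1.1859$ ($\sin\theta=3/\pi$) & $0.8522$ & $0.8531$\\
$\sqrt2$ & $0.8258$ & $0.8282$\\
\hline
\end{tabular}
\end{center}

The middle line explains the earlier results. The mean $4$-cell area used in~\cite{Bl21} is $3/\pi$. At the cutoff for which this is the {\it smallest} possible $4$-cell area, (\ref{exact}) with $q=q_3$ gives $0.853542$, and the interval contains $0.852525$. Likewise, the inference in~\cite{Bl22} that $\phi=0.88644$ requires $z>5.5$ follows from (\ref{bound}) at this cutoff. It fails for true contacts, since the packings (\ref{example}) reach that density with $z=4.5$.

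To conclude, the COD of the contact network does not determine the PF, and the criterion (\ref{crit}), applied to that network, admits stable packings arbitrarily close to the crystalline density. These packings are geometrically close to the crystal, which the criterion cannot detect. Once the cells are defined with a cutoff, the COD does bound the PF for all protocols, with no assumption about angles or correlations. The optimum is then given by (\ref{exact}), (\ref{up}) and (\ref{low}). The construction also shows that stable packings can approach both caps in (\ref{crit}) simultaneously, although with $6$-cells in place of the $5$-cells envisaged in~\cite{Bl21}.

Two questions remain open. One is to close the small gap between (\ref{up}) and (\ref{low}). The other is whether further conditions lower the suprema. The packings built here are layered, whereas~\cite{Bl25} assumes isotropy. They are also not strictly jammed~\cite{TS}, because $\theta$ can decrease if the box is allowed to change shape. The latter is true of every packing made only of $3$- and $4$-cells, other than the crystal, and so of the class used in~\cite{Bl21} to obtain $0.853542$. Indeed, following~\cite{CD}, rotate all the bonds that are parallel, modulo $\pi/3$, to one side of a chosen $4$-cell. The cells stay closed, and the total area is strictly concave in the rotation angle, so it can be reduced. The upper bounds derived here hold under any such additional condition.

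\bigskip
\begin{center}
{\bf Supplemental material: the contact forces}
\end{center}

Condition (S1) is proved by constructing a reciprocal diagram~\cite{Ma}. The diagram is an overlay of two honeycomb networks, a device used in another context in~\cite{KTW}. Assign a point $Z$ to each cell. Suppose that $Z$ changes by a positive multiple of $u_\pm$ on crossing such a bond upward, and by a positive multiple of $-v_\pm$ or $-w_\pm$ on crossing such a bond to the right. Going anticlockwise around a disc, each change is then a positive multiple of the outward bond vector, and the changes sum to zero. The multiples are therefore balanced compressive forces.

Define
\beq
\lambda=\frac{\sin(\pi/3+2\epsilon)}{\sin(\pi/3)} , \qquad \mu=\frac{\sin(\pi/3-2\epsilon)}{\sin(\pi/3)} .
\eeq
Since $\lambda\mu=1-\frac43\sin^22\epsilon$, we have $0<\mu<1/\lambda<1<\lambda$. For a small $b>0$, define $s$, $a$ and $\nu$ by
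\begin{gather}
1/s=(1-b)\lambda+b\mu , \qquad s=(1-a)\lambda+a\mu , \label{sa}\\
\nu=s\lambda-1=bs(\lambda-\mu) .
\end{gather}
As $b\to0$, $s\to1/\lambda$, so $a$ tends to a limit in $(0,1)$ and $0<\nu<b$. Below, $b$ is taken sufficiently small, and all the constants in $O(b)$ depend only on $\theta$.

In the coordinates $x=-u_+\times Z$ and $y=-(u_-\times Z)/s$, the required changes are positive multiples of
\beq
\begin{array}{lll}
u_+:(0,-1), & v_+:(1,\lambda/s), & w_+:(1,\mu/s),\\
u_-:(1,0), & v_-:(s\lambda,1), & w_-:(s\mu,1).
\end{array}
\label{dirs}
\eeq
It thus suffices to arrange three things:
(i) the cells of each strip lie, in their left-to-right order, on a path of $v$- and $w$-segments with the directions (\ref{dirs});
(ii) the two cells sharing a $u_+$ bond have the same $x$, and those sharing a $u_-$ bond the same $y$, this value being called the label of the bond;
(iii) the paths of successive strips occupy disjoint, increasing ranges of $\tau=x-y$.
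The two $3$-cells of a split rhombus are the ends of a $w$-segment. The bond of the lower row belongs to the left one if it is $u_+$ and to the right one if it is $u_-$.

In a regular row, number the $u_+$ bonds by $m$ and the $u_-$ bonds by $n$, with bond $n$ lying between $m=2n$ and $m=2n+1$. Give them the labels $x=X+m$ and $y=Y+2n$, up to small corrections made at the end. Each layer changes $(X,Y)$, and its paths will have $\tau$ strictly between the old and new values of $X-Y+1/2$. This secures (iii) between layers. In describing a layer, set $X=Y=0$ on its lower row.

{\it Layer A.} Take the path through $((1+a)/2,0)$ with $w$-segments over $x\in[m,m+a]$ and $v$-segments elsewhere. By (\ref{sa}) it has period $(1,1)$. The $4$-cells, at $y=2n$, are midpoints of $v$-segments. The new offsets are $(X,Y)=(a,0)$, and
\beq
\left|\tau-\frac{1+a}{2}\right|\leq\frac a2\left(1-\frac{\mu}{s}\right)<\frac a2 .
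\label{slotA}
\eeq

{\it Layer B.} Take the path with $w$-segments over $y\in[2n-2b,2n]$, centred at $x=2n+1/2$, and $v$-segments elsewhere. It has period $(2,2)$ by (\ref{sa}). Each $w$-segment lies within $b$ of its centre in $x$, so the $4$-cells, at $x=m$, lie on $v$-segments in the correct order. The new offsets are $(0,-2b)$, and $|\tau-1/2-b|\leq b(1-s\mu)<b$.

{\it Layer C.} Bond $n$ is exchanged with bond $m=2n+1$, and its label falls by $4b$. After renumbering, the new offsets are $(1,-4b)$. For this exchange use coordinates $(x',y')$ centred at $(2n+1,2n-2b)$, and let $\tau'=x'-y'$. The allowed range is $|\tau'|<1/2+2b$. The $u_-$ column enters with label $y'=2b$ and leaves with $y'=-2b$, and the unexchanged $u_+$ columns have $x'=\pm1$.

Over $|y'|\leq1$, take each of the two paths to be centrally symmetric about a point $(c,0)$. In the strip containing the $6$-cell the path is straight, $x'=c+(1+\nu)y'$, and $\tau'$ goes from $c-\nu$ to $c+\nu$. In the other strip it has a $w$-segment over $|y'|\leq2b$ and $v$-segments outside. Since $s\mu=1+\nu-\nu/b$, $\tau'$ then goes from $c+\nu$ to $c-\nu$, and the $w$-segment ends at
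\beq
x'=c\pm(g-2\nu) , \qquad g\equiv2b(1+\nu) .
\eeq
On both kinds of piece, $|\tau'-c|<2\nu$.

For both exchanges of a pair, choose $c=-h$ on the lower path and $c=h$ on the upper one, where
\beq
h=\begin{cases} g & \text{for the order early, late},\\ g+2\nu & \text{for the order late, early}.\end{cases}
\eeq
Within a pair, each path has one piece of each kind with the same $c$, so the pieces join. At both ends of either type of pair, $\tau'=-(g+\nu)$ on the lower path and $\tau'=g+\nu$ on the upper one. Pairs therefore join in any sequence. Since $h>2\nu$, the lower path has $\tau'<0$ and the upper one $\tau'>0$. Both have $\tau'=O(b)$, so (iii) holds.

In an early exchange, the $6$-cell lies on the lower path at $y'=2b$. This fixes the label of the exchanged $u_+$ column at $x'=g-h$. On the upper path, the $4$-cell of that column must precede the $w$-segment, which requires
\beq
g-h<h-g+2\nu .
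\label{order}
\eeq
This holds because $h\geq g$. In a late exchange, the $6$-cell lies on the upper path at $y'=-2b$ and the label is $x'=h-g$. On the lower path, the $4$-cell must follow the $w$-segment, which is again (\ref{order}). All these points have $x'=O(b)$, so they lie between the $4$-cells at $x'=\pm1$.

It remains to absorb the corrections to the $u_+$ labels. They vanish in an early--late pair and are $+2\nu$ and $-2\nu$ in a late--early pair. Carry each correction along its column, down and up to the nearest A layers. No other C layer is met on the way. In B layers, the corrections only slide $4$-cells by $O(b)$ along their $v$-segments.

In an A layer, let the corrections be $\sigma_m$ below and $\sigma'_m$ above. Place the $w$-segments over $[m+\sigma_m,\,m+a+\sigma'_m]$, keeping the same slopes. The partial sums of $\sigma_m$, and of $\sigma'_m$, are at most $2\nu$ in magnitude and vanish over a horizontal period. The path therefore stays periodic and moves by $O(b)$, uniformly along its length. The widths $a$ and $1-a$, and the margin in (\ref{slotA}), remain bounded away from zero as $b\to0$. For small $b$, the $u_-$ labels thus still meet the interiors of the same $v$-segments, and the path stays within its range of $\tau$.

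Requirements (i)--(iii) now hold everywhere. A period of the packing translates the diagram, so the forces, which are differences of $Z$, are periodic. This proves (S1).

\end{document}
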